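\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Kiss}{\mathrm{Kiss}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\smallskip}

\begin{document}

\noindent{\Large\bfseries Kissing numbers for surfaces of variable curvature}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\em Abstract.} We prove that a closed Riemannian surface of genus $g$ has at most a constant times $g^2/\log g$ homotopy classes of systoles. This bound was known for hyperbolic metrics. For arbitrary metrics, the known upper bounds came from counting curves that pairwise intersect at most once, which cannot give less than order $g^2$. The proof applies to all reversible Finsler metrics. We then show that, without reversibility, the maximal number of systoles has order exactly $g^2$.

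\section{Introduction}

The kissing number of a Euclidean lattice counts its shortest non-zero vectors, or equivalently the classes of shortest non-contractible loops on a flat torus. Schmutz Schaller transferred this invariant to surfaces. A {\it systole} of a surface $S$ is a non-contractible closed curve of least length, and the {\it kissing number} $\Kiss(S)$ is the number of unoriented free homotopy classes that contain a systole. Unless stated otherwise, surfaces are closed, orientable and of genus $g\geq 2$.

Schmutz Schaller constructed hyperbolic surfaces with $g^{4/3-\varepsilon}$ systoles and conjectured that the exponent $4/3$ is optimal \cite{Sc97,Sc98}. Parlier \cite{Pa} proved that a hyperbolic surface with systole length $\ell$ has $O(g\,e^{\ell/2}/\ell)$ systoles, and deduced the bound $O(g^2/\log g)$. Fortier Bourque and Petri reproved this with the Selberg trace formula, extended it to higher dimensions and gave explicit constants \cite{FP1,FP2}.\footnote{The preprint \cite{BM} announces a power saving for hyperbolic metrics. We do not use it. Its Proposition 3.3, applied with $f(x)=0.9\log x$, appears to conflict with the surfaces of Buser and Sarnak \cite{BS}.}

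In the same paper, Parlier posed the problem for variable curvature.

\medskip
{\it What is the largest kissing number of a Riemannian metric in genus $g$?}
\medskip

He constructed metrics with roughly $g^{3/2}$ systoles. They have bounded systole and area comparable to $g$, so his inequality in terms of $\ell$ does not survive in this generality. Nor do its proofs, which rely on hyperbolic trigonometry or on the trace formula.

To our knowledge, all upper bounds for general metrics have come from one topological fact: systoles form a {\it $1$-system}, a family of distinct isotopy classes of essential simple closed curves that pairwise intersect at most once. Let $N(g)$ be the largest size of a $1$-system in genus $g$. The problem of estimating $N(g)$ is due to Farb and Leininger. Malestein, Rivin and Theran \cite{MRT} gave a quadratic lower bound and an exponential upper bound. The upper bound was reduced to $O(g^3)$ by Przytycki \cite{Pr}, to $O(g^3/\log^2g)$ by Aougab, Biringer and Gaster \cite{ABG}, and to $O(g^2\log g)$ by Greene \cite{Gr}. Finally Aougab and Gaster \cite{AG} proved
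\begin{equation}\label{eq:AG}
N(g)\leq 2016(2g-2)^2+338(2g-2).
\end{equation}
So $N(g)$ has order $g^2$, and this approach can go no further. It left open whether the Riemannian problem differs in order of growth from the topological one.

Our main result is that the hyperbolic bound holds with no assumption on the curvature.

\begin{theorem}\label{thm:main}
There is a constant $U$ such that every Riemannian surface $S$ of genus $g$ satisfies
$$\Kiss(S)\leq U\,\frac{g^2}{\log g}.$$
The same holds for every reversible Finsler metric.
\end{theorem}

Particular configurations that cannot be realized by systoles were already known (see \cite[Section 1]{Pa}). The theorem rules out all large ones.

\begin{corollary}
The largest Riemannian kissing number in genus $g$ is $o(N(g))$. If a $1$-system has at least $\varepsilon g^2$ curves, then for any Riemannian metric the proportion of them that are represented by systoles is at most $U/(\varepsilon\log g)$.
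\end{corollary}

We deduce Theorem \ref{thm:main} from a bound on intersections, by means of the crossing inequality of Hubard and Parlier \cite{HP}.

\begin{theorem}\label{thm:cross}
There is a constant $U'$ such that, for every Riemannian or reversible Finsler metric in genus $g$, at most $U'g^3$ pairs of homotopy classes of systoles intersect essentially.
\end{theorem}

For a $1$-system this number can have order $g^4$, so the metric has to enter. It does so through the following observation. When four systoles bound a quadrilateral, one pair of opposite sides is at least as long as the other pair. Replacing the longer pair by the shorter one does not increase length, and this prevents the two systoles that carry the longer pair from crossing essentially anywhere else. It follows that a given side has only $O(g)$ possible opposite sides. A random subfamily of density about $1/g$ therefore has few quadrilaterals, and Euler's formula then shows that it has few crossings.

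Several of the tools are borrowed. Shortening curves at corners is classical (see \cite{FHS}). Cutting along one curve to turn the others into arcs is used in \cite{Pr}. The sampling follows Clarkson and Shor \cite{CS} and the probabilistic proof of the crossing lemma, and random choices were applied to $1$-systems in \cite{Gr}.

The argument travels along geodesics in both directions. Our second result shows that this cannot be avoided, and determines the order of growth for general Finsler metrics.

\begin{theorem}\label{thm:finsler}
For every $g\geq2$, the largest kissing number of a Finsler metric in genus $g$ lies between $g^2/4$ and $N(g)$. In particular it has order $g^2$.
\end{theorem}

We do not determine the order of growth in the Riemannian case, which now lies between $g^{3/2}$ and $g^2/\log g$. Nor do we improve Parlier's bound for hyperbolic metrics.

\section{Bounds on numbers of systoles}

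Finsler metrics are assumed to be smooth and strongly convex. Such a metric is {\it reversible} if the length of a curve does not depend on its orientation, as is the case for Riemannian metrics. We use three standard facts: every non-trivial free homotopy class has a shortest representative, such a representative is a smooth geodesic, and a geodesic is determined by one of its velocity vectors. We write $\ell$ for the length of a systole. Thus {\it a non-contractible loop with a corner is strictly longer than $\ell$.}

\subsection{Geometric properties of systoles}

The first lemma is well known for Riemannian metrics.

\begin{lemma}\label{lem:once}
For any Finsler metric, systoles are simple and their classes form a $1$-system. If the metric is reversible, two systoles in different classes have at most one common point, and they cross transversely there.
\end{lemma}

\begin{proof}
A self-intersection would split a systole into two shorter loops, one of them non-contractible.

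Let $\alpha,\beta$ be oriented systoles in different unoriented classes, with two common points $x\neq y$. Write $\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$, where $\alpha_1$ and $\beta_1$ run from $x$ to $y$. The loops $\alpha_1\beta_2$ and $\beta_1\alpha_2$ have total length $2\ell$. Each has a corner at $x$, because $\alpha\ne\beta$. Hence one of them is contractible. So lifts of $\alpha$ and $\beta$ to the universal cover that meet over $x$ also meet over $y$. It follows that the intersecting pairs of lifts form at most one orbit of the deck group. The geometric intersection number counts the orbits of pairs of lifts with linked endpoints at infinity, so it is at most $1$.

Suppose the metric is reversible. We have shown that $\alpha_1\simeq\beta_2^{-1}$ or $\alpha_2^{-1}\simeq\beta_1$, relative to endpoints. The same argument with $\beta$ reversed shows that $\alpha_1\simeq\beta_1$ or $\alpha_2^{-1}\simeq\beta_2^{-1}$. In each of the four cases $\alpha$ or $\beta$ is contractible, which is absurd. Finally, distinct geodesics of a reversible metric are never tangent.
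\end{proof}

For the rest of this section the metric is reversible. Choose one systole in each class, and call the resulting finite family $\Gamma$. Let $K=\Kiss(S)$ be its size and $X$ the number of intersecting pairs in $\Gamma$. A {\it line} is a lift of a curve of $\Gamma$ to the universal cover.

\begin{lemma}\label{lem:coherent}
Let $B$ be a lift of $\beta\in\Gamma$, and let $A_1,\dots,A_n$ be lines crossing $B$ that lift distinct curves $\alpha_1,\dots,\alpha_n\in\Gamma$. Suppose that $A_i$ meets $A_j$ whenever $\alpha_i$ meets $\alpha_j$. Then $n\leq 12(g-1)$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$, so that $\beta$ is non-separating. Cut $S$ along $\beta$ to obtain a surface $S_\beta$ with two boundary components. Each $\alpha_i$ becomes a simple arc from one component to the other. We consider these arcs up to isotopies that keep the endpoints on the boundary.

If $\alpha_i$ and $\alpha_j$ give isotopic arcs and $i\ne j$, then they differ by the $m$-th power of the Dehn twist along $\beta$ for some $m\neq0$. Their intersection number is then $|m|$ by \cite[Proposition 3.2]{FM}, so $m=\pm1$. Hence each class of arcs occurs at most twice. A family of disjoint, pairwise non-isotopic essential arcs in $S_\beta$ has at most $3|\chi(S_\beta)|=6g-6$ elements. It therefore suffices to show that our classes have disjoint representatives.

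The lifts of $\beta$ cut the universal cover of $S$ into regions. Each region is a universal cover of $S_\beta$, and the dual graph is a tree. The line $A_i$ crosses the lifts of $\beta$ always in the same direction, so it follows a path in this tree without backtracking.

Suppose that $\alpha_i$ and $\alpha_j$ meet at a point $z\notin\beta$. By hypothesis $A_i$ and $A_j$ meet at a lift of $z$, which lies in some region $R$. Both lines cross $B$, so both follow the unique path in the tree from $R$ to $B$. In particular they cross the same boundary component of $R$. Thus two lifts of the arcs that meet have endpoints on a common boundary component. This also holds if $z\in\beta$.

Consequently no two lifts of the arcs join linked pairs of boundary components. Give $S_\beta$ an auxiliary hyperbolic metric with geodesic boundary. The orthogeodesic representatives of the distinct classes are then disjoint.
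\end{proof}

Many systoles may pass through one point, so we put them in general position. A small generic perturbation of $\Gamma$ gives a family $\Gamma^*$ of simple closed curves without triple points. The same $X$ pairs cross, once each, and we use the same names for the perturbed curves. An arc of a perturbed curve between two crossings corresponds to an arc of the original geodesic, possibly reduced to a point. {\it Its length always means the length of that geodesic arc.} Lengths are additive along each curve of $\Gamma^*$, with total $\ell$.

\begin{definition}
A {\it passage} is an arc $a$ of a curve $\alpha\in\Gamma^*$, of length $|a|<\ell/6$, that joins the crossings of $\alpha$ with two distinct curves $\beta,\beta'$. A lift of $a$ determines lines $A,B,B'$ and a geodesic segment $[p,q]\subset A$ of length $|a|$, where $p=A\cap B$ and $q=A\cap B'$.

Two passages $a,a'$ on distinct curves form a {\it tight pair} if they have lifts $[p,q]\subset A$ and $[p',q']\subset A'$ that join the same two lines $B,B'$ and satisfy
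\begin{equation}\label{eq:tight}
|pp'|+|qq'|\leq |a|+|a'|.
\end{equation}
Here $|pp'|$ is measured along $B$, and $|qq'|$ along $B'$.
\end{definition}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $a\subset\alpha$ and $a'\subset\alpha'$ be a tight pair, with lifts as above. If $\alpha$ meets $\alpha'$, then $A$ meets $A'$.
\end{lemma}

\begin{proof}
Let $z$ be the common point of the geodesics $\alpha$ and $\alpha'$.

Suppose first that $z$ has a lift $\tilde z\in[p,q]$. The path from $\tilde z$ along $A$ to $p$, and then along $B$ to $p'$, has length at most $2|a|+|a'|<\ell/2$. Its projection joins two points of $\alpha'$. We close it up by an arc of $\alpha'$ of length at most $\ell/2$. The resulting loop is shorter than $\ell$, hence contractible, and so $\tilde z\in A'$. The case where $z$ has a lift in $[p',q']$ is symmetric.

Otherwise, $[p,q]$ lies strictly between two consecutive lifts of $z$ on $A$. Name them so that $z_-,p,q,z_+$ occur in this order, and define $z_-',z_+'\in A'$ in the same way. Consider the two broken geodesics
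$$z_-\to p\to p'\to z_-'\qquad\text{and}\qquad z_+\to q\to q'\to z_+'.$$
By \eqref{eq:tight}, their total length is
$$(\ell-|a|)+(\ell-|a'|)+|pp'|+|qq'|\leq2\ell.$$
Each projects to a loop that leaves $z$ along $\alpha$ and returns along $\alpha'$, and so has a corner. One of the two loops is therefore contractible. Thus $z_-=z_-'$ or $z_+=z_+'$.
\end{proof}

For a passage $a$, let $P(a)$ be the set of curves that carry a passage $a'$ such that $a,a'$ is a tight pair and $|a'|\geq|a|$.

\begin{lemma}\label{lem:partners}
Every passage $a$ satisfies $|P(a)|\leq48(g-1)$.
\end{lemma}

\begin{proof}
Fix a lift of $a$, joining $B$ to $B'$, and use arc length to identify $B\times B'$ with $\mathbb R^2$. To any lifted passage $[p,q]$ from $B$ to $B'$, of length $r$, associate the closed square
$$\{(u,v):|u-p|+|v-q|\leq r\}.$$
These squares are balls for a norm, so \eqref{eq:tight} says exactly that two of them meet.

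For each curve in $P(a)$, choose a lifted passage whose square meets the square of $a$ and is at least as large. All the squares have parallel sides, so each chosen square contains one of the four corners of the square of $a$. The chosen passages whose squares contain a given corner are pairwise tight. By Lemmas \ref{lem:exchange} and \ref{lem:coherent}, there are at most $12(g-1)$ of them.
\end{proof}

\subsection{Proof of the upper bound}

The main estimate is the following.

\begin{theorem}\label{thm:X}
For every reversible Finsler metric in genus $g$,
$$X\leq 4\cdot10^8\,g^3+2\cdot10^6\,gK.$$
\end{theorem}

\begin{proof}
We first bound the number of crossings of an arbitrary subfamily $\Delta\subset\Gamma^*$, and then choose $\Delta$ at random. Suppose $\Delta$ has $k$ curves and $V$ crossings. The curves of $\Delta$ that cross another curve of $\Delta$ form a $4$-valent graph with $V$ vertices and $2V$ edges. Its {\it faces} are the components of its complement.

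Call an edge {\it long} if its length is at least $\ell/12$. Each curve has at most $12$ long edges, so at most $24k$ faces have a long edge. Call a face {\it small} if it is a disk and has no long edge.

\step{The small faces}

An edge that is not long has distinct endpoints, since otherwise it would be a whole curve. Consecutive sides of a face lie on different curves, and two curves cross at most once. Hence a small face has at least three sides. Moreover, the sides of a small triangle or quadrilateral lie on distinct curves. Indeed, if two opposite sides of a quadrilateral were on the same curve, a side between them would meet that curve twice.

Two small triangles cannot occupy adjacent corners at a vertex $v$. If they did, they would share an edge $vw$. Let $\alpha$ and $\alpha'$ be the curves crossing this edge at $v$ and at $w$. Both triangles would have $\alpha\cap\alpha'$ as third vertex. The two edges of $\alpha$ at $v$ would then make up all of $\alpha$, although neither is long.

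So each vertex is a corner of at most two small triangles. If there are two, they are opposite, and we call their union a {\it bow tie}. Suppose the centre of a bow tie is $\alpha\cap\alpha'$, and let $\beta,\beta'$ be the curves carrying the third sides of the two triangles. Then $\beta\neq\beta'$, since otherwise the two edges of $\alpha$ at the centre would again make up all of $\alpha$.

A {\it cell} is a small quadrilateral or a bow tie. Let $Q$ be the number of cells. We claim that
\begin{equation}\label{eq:euler}
V\leq30(g-1)+360k+3Q.
\end{equation}

We may assume $V>0$. Let $F_3$, $F_4$ and $F_5$ count the small faces with three, four and at least five sides, and let $Y$ count the bow ties. A face has Euler characteristic $1$ if it is a disk, and at most $0$ otherwise. Since $2-2g=V-2V+\sum_f\chi(f)$, we have
$$V\leq 2g-2+24k+F_3+F_4+F_5.$$
Counting corners gives $3F_3+4F_4+5F_5\leq4V$ and $3F_3\leq V+Y$. Hence
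$$F_3+F_4+F_5\leq\frac{4V+2F_3+F_4}{5}\leq\frac{14V+2Y+3F_4}{15}.$$
Since $Q=Y+F_4$, this proves \eqref{eq:euler}.

\step{Every cell contains a tight pair}

A cell has four sides $a,b,a',b'$, on four distinct curves $\alpha,\beta,\alpha',\beta'$. The sides $a,a'$ join $\beta$ to $\beta'$, and the sides $b,b'$ join $\alpha$ to $\alpha'$. In a bow tie, two opposite sides consist of two edges each and cross at the centre. All other sides are single edges. Each side is thus shorter than $\ell/6$, and is a passage.

Lift the cell to the universal cover. For the pair $a,a'$, condition \eqref{eq:tight} reads
$$|b|+|b'|\leq|a|+|a'|.$$
For the pair $b,b'$ it is the reverse inequality. So at least one pair of opposite sides is tight. After renaming, we may suppose that $a,a'$ is tight and $|a'|\geq|a|$. Then $\alpha'\in P(a)$.

Consider a pair $(a,\alpha')$, where $a\subset\alpha$ is any passage from $\beta$ to $\beta'$ and $\alpha'\in P(a)$. Call it a {\it witness} for $\Delta$ if
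\begin{itemize}
\item the four distinct curves $\alpha,\alpha',\beta,\beta'$ belong to $\Delta$, and
\item no curve of $\Delta$ other than $\alpha'$ crosses the interior of $a$.
\end{itemize}
We have just seen that every cell gives a witness.

Conversely, a witness comes from at most two cells. If $a$ is a single edge, the cell contains one of the two faces adjacent to $a$. That face is either the cell itself or a triangle whose vertex opposite $a$ is the centre of the bow tie. If $a$ consists of two edges, the cell is the bow tie centred at the vertex between them. So $Q$ is at most twice the number of witnesses.

\step{A random subfamily}

Put each curve of $\Gamma^*$ in $\Delta$ independently with probability $\rho$. Then $\mathbb E\,k=\rho K$ and $\mathbb E\,V=\rho^2X$.

Suppose the interior of a passage $a$ contains $j$ crossings of $\Gamma^*$. They are crossings with $j$ distinct curves, none of which is $\alpha$, $\beta$ or $\beta'$. At least $j-1$ of these curves differ from a given $\alpha'\in P(a)$. So $(a,\alpha')$ is a witness with probability at most $\rho^4(1-\rho)^{\max(j-1,0)}$.

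For each $j$ there are at most $2X$ such passages. Indeed, once the curves are oriented, a passage is determined by $j$, its curve and its initial crossing. Lemma \ref{lem:partners} now gives
$$\mathbb E\,Q\leq 2\cdot2X\cdot48(g-1)\,\rho^4\Big(1+\frac1\rho\Big)\leq384(g-1)\rho^3X.$$
Taking expectations in \eqref{eq:euler}, we obtain
$$\rho^2X\leq30(g-1)+360\rho K+1152(g-1)\rho^3X.$$
For $\rho=1/(2304(g-1))$ the last term equals $\rho^2X/2$. Hence
$$X\leq 60\cdot2304^2(g-1)^3+720\cdot2304\,(g-1)K,$$
which implies the theorem.
\end{proof}

We compare this with the following lower bound.

\begin{theorem}[Hubard and Parlier {\cite[Theorem 1.2]{HP}}]\label{thm:HP}
Consider $m$ distinct homotopy classes of non-trivial primitive closed curves on an orientable surface of Euler characteristic $\chi<0$. If $m\geq e^6(|\chi|+1)$, their total number of crossings exceeds
$$\frac1{128|\chi|}\left(m\log\frac{m}{e^6(|\chi|+1)}\right)^2.$$
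\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cross}]
We show that $U=10^{10}$ works. If $K\leq2e^6g^{3/2}$, this follows from $\log g\leq\sqrt g$.

Otherwise Theorem \ref{thm:HP} applies to $\Gamma$, whose curves are simple and hence primitive, and the logarithm in it is at least $\frac12\log g$. Together with Theorem \ref{thm:X}, it gives
$$\frac{K^2\log^2g}{1024\,g}<X\leq4\cdot10^8g^3+2\cdot10^6gK.$$
One of the two terms on the right is at least half of the left side. Therefore
$$K\leq10^6\frac{g^2}{\log g}\qquad\text{or}\qquad K\leq5\cdot10^9\frac{g^2}{\log^2g},$$
and Theorem \ref{thm:main} follows. Substituting this bound into Theorem \ref{thm:X} gives $X=O(g^3)$, which is Theorem \ref{thm:cross}.
\end{proof}

\section{Non-reversible surfaces with many systoles}

The upper bound in Theorem \ref{thm:finsler} is part of Lemma \ref{lem:once}, and its order of growth is given by \eqref{eq:AG}. It remains to prove the lower bound.

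\begin{theorem}
Let $g\geq2$ and $M=\lfloor(g+1)/2\rfloor$. There is a Finsler metric in genus $g$ with kissing number $M^2$.
\end{theorem}

\begin{proof}
We construct a directed graph with $M^2$ shortest cycles, and then make a metric on the surface imitate it. The curves are in the spirit of the quadratic $1$-systems of \cite{MRT}. For the device of inflating a metric away from a given family of curves, compare \cite{NC}.

\step{The graph}

Take two copies $R_1,R_2$ of the rectangle $[0,1]\times[-M-1,M+1]$. For $1\leq i,j\leq M$, draw in $R_1$ the straight segment from $(0,i)$ to $(1,j)$, and in $R_2$ the straight segment from $(0,-j)$ to $(1,i)$. Attach $2M$ thin bands so as to obtain an orientable surface $\Sigma$:
\begin{itemize}
\item a band $a_i$ from $(1,i)\in R_2$ to $(0,i)\in R_1$, for each $i$;
\item a band $b_j$ from $(1,j)\in R_1$ to $(0,-j)\in R_2$, for each $j$.
\end{itemize}
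Let $G$ be the union of the segments and the cores of the bands. Its vertices are the endpoints and crossing points of the segments, and its edges are directed as just described. Let $\gamma_{ij}$ be the directed cycle formed by the cores of $a_i$ and $b_j$ and the two segments indexed by $(i,j)$.

We have $\chi(\Sigma)=2-2M$, so the double of $\Sigma$ has genus $2M-1\leq g$. If necessary, add a handle to the mirror half to obtain a surface $S$ of genus $g$. It retracts onto $\Sigma$. The cycles $\gamma_{ij}$ use different pairs of bands, so their classes in $H_1(\Sigma)$, and hence in $H_1(S)$, are non-zero and distinct up to sign.

Set $W=4M^2+2$ and $L=2W+2$. We assign lengths to the edges as follows.
\begin{itemize}
\item An edge in a rectangle with displacement $(s,y)$, where $s>0$, has length $s+y^2/s$.
\item The cores of $a_i$ and $b_j$ have lengths $W-2i^2$ and $W-2j^2$.
\item An edge traversed against its direction has length $2L$.
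\end{itemize}
Then $\gamma_{ij}$ has length
$$(W-2i^2)+(W-2j^2)+\big(1+(j-i)^2\big)+\big(1+(i+j)^2\big)=L.$$

Every other non-constant closed edge path is strictly longer. This is clear if it uses an edge backwards. If it is directed and passes through $R_1$ at least twice, it uses at least four bands, and its length is at least $4(W-2M^2)>L$. If it is directed and passes through $R_1$ once, it uses one band $a_i$ and one band $b_j$. By the Cauchy--Schwarz inequality, a directed path across a rectangle from height $u$ to height $v$ has length at least $1+(v-u)^2$, with equality only for the straight segment. So the closed path is longer than $L$ unless it is $\gamma_{ij}$.

For each $(i,j)$ choose an edge of $\gamma_{ij}$ in $R_1$. It belongs to no other cycle $\gamma_{i'j'}$. Given $t=(t_{ij})$ in the cube $T=[-\eta,\eta]^{M^2}$, add $t_{ij}$ to the forward length of this edge, and call the resulting lengths {\it $t$-lengths}. The cycle $\gamma_{ij}$ has $t$-length $L+t_{ij}$. Only finitely many closed edge paths have length below any given bound. We can therefore fix $\eta>0$ so small that, for all $t\in T$, all edges have positive $t$-length and all other non-constant closed edge paths have $t$-length greater than $L+\eta$.

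\step{The metrics}

Choose a Riemannian metric $|\cdot|$ on $S$ for which every edge $e$ is shorter than both of its $t$-lengths, for all $t\in T$. Choose disjoint disks $D_e$ such that $D_e$ meets $G$ in an arc interior to $e$. On $D_e$, take a smooth function $\varphi_e\geq0$ with compact support and integral $1$ along $e$. Take also a $1$-form $\theta_e$ of norm at most $1$ that restricts to the directed arc length form on $e$. Put
$$F_t(v)=|v|+\sum_e\varphi_e\cdot\big(\lambda_e(t)|v|+\mu_e(t)\theta_e(v)\big).$$
This adds $\lambda_e+\mu_e$ to the forward length of $e$, and $\lambda_e-\mu_e$ to its backward length. We choose these two positive numbers so that $F_t$ realizes the $t$-lengths. Then $|\mu_e|<\lambda_e$, so $F_t$ is a Finsler metric of Randers type. It satisfies $F_t\geq|\cdot|$ and depends continuously on $t$.

Let $\psi\geq0$ be a smooth function whose zero set is $G$, and put $F_{t,n}=(1+n\psi)F_t$.

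\medskip
{\it Claim.} Suppose $t_n\to t$, and let $c_n$ be non-contractible closed curves whose $F_{t_n,n}$-lengths are at most $\Lambda$. Then infinitely many $c_n$ are freely homotopic to a closed edge path of $t$-length at most $\Lambda$. The same holds if $n$ ranges over any infinite set of integers.
\medskip

{\it Proof of claim.} The curves have bounded Riemannian length. After reparametrization, a subsequence converges uniformly to a closed curve $c$, and its terms are eventually homotopic to $c$. By lower semicontinuity of length, $c$ has $F_{t,m}$-length at most $\Lambda$ for every $m$. As $c$ is not constant, it must lie in $G$. Removing its backtracking gives the required edge path. This proves the claim.

\step{Equalizing the lengths}

Let $L_{ij}(t)$ be the least $F_{t,n}$-length in the oriented class of $\gamma_{ij}$. By the claim and the compactness of $T$, we can fix $n$ so large that the following hold for all $t\in T$.
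\begin{enumerate}
\item Every non-contractible closed curve of $F_{t,n}$-length at most $L$ is freely homotopic to some $\gamma_{ij}$.
\item For all $i,j$ we have $L+t_{ij}-\eta\leq L_{ij}(t)\leq L+t_{ij}$.
\end{enumerate}
Indeed, the upper bound in (2) is given by $\gamma_{ij}$ itself. If (1) failed for arbitrarily large $n$, the claim would give an edge path of $t$-length at most $L$ that is none of the $\gamma_{ij}$. If the lower bound in (2) failed for arbitrarily large $n$, it would give an edge path homotopic to $\gamma_{ij}$ and strictly shorter. Neither exists.

The map $t\mapsto\big(L+t_{ij}-L_{ij}(t)\big)_{i,j}$ is continuous, and by (2) it sends $T$ to itself. By Brouwer's theorem it has a fixed point $t$. For this $t$, all the $L_{ij}(t)$ equal $L$. By (1), the classes of systoles of $F_{t,n}$ are exactly the $M^2$ classes of the curves $\gamma_{ij}$.
\end{proof}

\begin{remark}
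If $i\neq i'$ and $j\neq j'$, then $\gamma_{ij}$ and $\gamma_{i'j'}$ cross exactly once. The crossing is in $R_1$ or in $R_2$ according to the sign of $(i-i')(j-j')$. The number of intersecting pairs thus has order $g^4$, so Theorem \ref{thm:cross} also fails without reversibility.
\end{remark}

\end{document}
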